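\documentclass[12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\def\bZ{{\mathbb Z}}
\def\bQ{{\mathbb Q}}
\def\bE{{\mathbb E}}
\def\cC{{\mathcal C}}
\def\cF{{\mathcal F}}
\def\cG{{\mathcal G}}
\def\dimP{\dim_{\mathrm P}}
\def\dimB{\overline{\dim}_{\mathrm B}}
\let\epsilon\varepsilon
\let\leq\leqslant
\let\geq\geqslant

\title{Ternary expansions of $a^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Erd\H{o}s conjectured that $2^n$ omits the ternary digit $2$ for just two
exponents $n\geq1$. We show that for every $3$-adic integer $a$ outside a
set of packing dimension zero, $a^n$ omits the digit $2$ for at most two
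exponents. This follows from a sharp inequality: outside such a set, the
entropy defects of $a,a^2,a^3,\dots$ have sum at most $1$. We also obtain
the bound $O(N^\epsilon)$ in simultaneous forms of Erd\H{o}s's counting
problem. The main step is an exact formula for the largest slice of a
shift-invariant subset of $\bZ_p^k$ parallel to any given subspace.
\end{abstract}
\maketitle

\section{Introduction}

Let $\cC\subset\bZ_3$ consist of the $3$-adic integers with digits in
$\{0,1\}$. A positive integer lies in $\cC$ exactly when its ternary
expansion omits $2$. The dimension of $\cC$ is $\alpha=\log2/\log3$, so
membership in $\cC$ is a condition of codimension $1-\alpha=0.369\ldots$.
Different powers of a number ought to have unrelated digits, and the
codimensions of unrelated conditions ought to add. As $3(1-\alpha)>1$, it
should be very rare for three powers of one number to lie in $\cC$. The
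best known problem of this kind was posed by Erd\H{o}s \cite{Erd}.

\begin{conj}\label{conj}
The set $T=\{n\geq1:2^n\in\cC\}$ equals $\{2,8\}$.
\end{conj}

Even the finiteness of $T$ is open. Narkiewicz \cite{Nar} proved
$\#(T\cap[1,N])\ll N^\alpha$. Yu \cite{Yu} recently lowered the exponent
to $0.605\ldots$ and pointed to the exponent $0$ as the next goal.

Lagarias \cite{Lag} proposed to place Conjecture~\ref{conj} in a $3$-adic
family and to prove that counterexamples form a set of dimension zero. He
considered the sequences $\lambda2^n$ with $\lambda\in\bZ_3$. For that
family, Abram, Bolshakov and Lagarias \cite{ABL} showed that the set of
$\lambda$ with two or more exponents has dimension
$\log_3\frac{1+\sqrt5}2=0.438\ldots$. The set with three or more
exponents still has positive dimension \cite[Theorem 1.5]{Lag}.

We let the number being raised to a power vary. In this family we can
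prove the conjecture off a set of dimension zero, with the same number of
exponents as Erd\H{o}s predicted.

\begin{thm}\label{thm:main}
There is a set $E\subset\bZ_3$ of packing dimension zero, and hence of
Hausdorff dimension zero, such that
\[
 \#\{n\geq1:a^n\in\cC\}\leq2\qquad\text{for every }a\in\bZ_3\setminus E.
\]
For such $a$, the digit $2$ has positive upper frequency in all but at
most two of the powers $a^n$.
\end{thm}

The result behind this treats all primes and all digit patterns at once.
Let $p$ be a prime and $x\in\bZ_p$. Call a word \emph{frequent} in $x$ if
it occurs in the expansion of $x$ at a set of positions of positive upper
density. Let $L_m(x)$ be the set of frequent words of length $m$, and
define the \emph{defect} of $x$ by
\[
 \Delta(x)=1-\lim_{m\to\infty}\frac1m\log_p\#L_m(x)\in[0,1].
\]
The limit exists because subwords of frequent words are frequent.

\begin{thm}\label{thm:defect}
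For all $a\in\bZ_p$ outside a set of packing dimension zero,
\[
 \sum_{n=1}^\infty\Delta(a^n)\leq1.
\]
For $0\leq t\leq1$, the set $\{a\in\bZ_p:\sum_n\Delta(a^n)\geq t\}$ has
Hausdorff and packing dimension exactly $1-t$.
\end{thm}

In particular the constant $1$ is optimal, and for a non-exceptional $a$
every word occurs in all but finitely many powers of $a$. Lagarias's
multiplier can be allowed to vary as well.

\begin{thm}\label{thm:two}
The pairs $(\lambda,a)\in\bZ_3^2$ such that $\lambda\neq0$, $a$ is
transcendental, and $\lambda a^n\in\cC$ for at least six values of
$n\geq1$, form a set of packing dimension zero.
\end{thm}

For the counting problem, we reach the exponent $0$ when several
conditions are imposed together.

\begin{thm}\label{thm:count}
Let $\epsilon>0$ and let $I$ be an interval of $N$ positive integers.
\begin{enumerate}
\item If $\lambda_1,\dots,\lambda_k\in\bZ_3$ are linearly independent
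over $\bQ$, then
\[
 \#\{n\in I:\lambda_i2^n\in\cC\text{ for all }i\}
 \ll N^{\max\{0,\,1-k(1-\alpha)\}+\epsilon}.
\]
For $k=3$ the bound is $N^\epsilon$.
\item Let $a_1,a_2,a_3\equiv1\pmod3$ be multiplicatively independent
positive integers, and let $j_1<j_2<j_3$ be positive integers. Then
\[
 \#\{n\in I:a_i^{j_ln}\in\cC\text{ for all }i,l\}\ll N^\epsilon.
\]
\end{enumerate}
The implied constants do not depend on $I$.
\end{thm}

All four theorems come from one formula. Let $Y\subset\bZ_p^k$ be
nonempty, closed, and invariant under the shift which deletes the last
digit of each coordinate. For a subspace $W\subset\bQ_p^k$, let
$p^{s_n(W)}$ be the largest number of elements of $Y\bmod p^n$ in one
coset of $(W\cap\bZ_p^k)\bmod p^n$. Put
\[
 \sigma(W)=\lim_{n\to\infty}\frac{s_n(W)}n,
 \qquad \dim Y=\sigma(\bQ_p^k).
\]
A subspace is \emph{rational} if it is spanned by vectors in $\bQ^k$.

\begin{thm}\label{thm:slice}
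For every subspace $W\subset\bQ_p^k$,
\[
 \sigma(W)=\max_{R\text{ rational}}
 \bigl\{\sigma(R)-\dim R+\dim(R\cap W)\bigr\}.
\]
In particular, if the coordinates of $u$ are linearly independent over
$\bQ$, then
\begin{equation}\label{eq:line}
 \sigma(\bQ_pu)=\max\{0,\ \dim Y-k+1\}.
\end{equation}
\end{thm}

Statements of this type go back to Furstenberg's slicing conjecture
\cite{Fur} for real Cantor sets, proved by Shmerkin \cite{Shm} and Wu
\cite{Wu}. Shmerkin's paper also contains the real counterpart of the
upper bound in \eqref{eq:line} for $k=2$. Corso and Shmerkin \cite{CS}
prove slicing bounds in $\mathbb R^k$, and Yu \cite{YuM} studies real
missing-digit points near manifolds by Fourier analysis. Our strategy,
which plays separation against the absence of entropy growth and finds a
saturated direction, is Hochman's \cite{Hoc1,Hoc2}. The use of subgroups
of $\bZ/p^m\bZ$ in this connection goes back to Lindenstrauss, Meiri and
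Peres \cite{LMP}. We do not use any theorem from these papers.

\begin{rem}
We fall short of Conjecture~\ref{conj}, and we do not improve the bound
for $T$ itself. The proof places every algebraic number, including $2$,
in the exceptional set. It also says nothing about Lagarias's family
$\lambda2^n$, which leads to rational directions.
\end{rem}

\subsection*{AI disclosure}
This paper, including its proofs, was written by an AI system.

\section{A brief outline of the proof ideas}

Three powers of $a$ lie in $\cC$ when the curve
$a\mapsto(a^{n_1},a^{n_2},a^{n_3})$ meets $Y=\cC^3$. Near a
transcendental $a$, the curve follows a line whose direction has
rationally independent coordinates. Magnifying by powers of $3$ preserves
$Y$ and this direction. Thus \eqref{eq:line} controls the intersection,
and it gives dimension zero because $3\alpha-2<0$.

We prove Theorem~\ref{thm:slice} by changing $W$ one dimension at a time.
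Suppose that $W$ is not rational. We show that either some hyperplane of
$W$ has the same value of $\sigma$, or some subspace one dimension larger
has value $\sigma(W)+1$. Each move raises $\sigma-\frac12\dim$ by
$\frac12$, so we must arrive at a rational subspace.

To find the larger subspace, let $\pi$ be the projection with kernel $W$.
Choose an invariant measure whose fibres under $\pi$ have the largest
possible entropy. Split the digits of a random point $x$ into a lower
block $w$ and an upper block $y$. The upper digits of $\pi x$ are then
$Z+U$, where $U$ is the projection of $y$ and $Z$ is the carry produced
by $w$. We fix the lower digits of $\pi x$ and observe three things.
\begin{itemize}
\item Invariance makes $U$ almost independent of $Z$.
\item Maximality makes $Z+U$ almost independent of $Z$.
\item Irrationality of $W$ gives $Z$ positive entropy per digit, unless
a hyperplane of $W$ already accounts for $\sigma(W)$.
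\end{itemize}
Now look through a window of $m$ digits. If both $U$ and $Z+U$ are
independent of $Z$, then the law of $U$ is invariant under differences of
values of $Z$. In a positive proportion of the windows, some difference
is nonzero modulo $p$. It has order $p^m$, so $U$ is uniform along a
whole line. Adding this line to $W$ gains $m$ units of entropy in the
window, which is the required increase of $1$ in $\sigma$.

\section{The proof}

\subsection{Slices and entropy}

Logarithms and Shannon entropies $H$ are taken in base $p$, and
$I(\cdot\,;\cdot)$ denotes mutual information. For a vector $x$ over
$\bZ_p$, let $[x]_n$ be its residue modulo $p^n$, with coordinates in
$[0,p^n)$. The shift $S$ satisfies $x=[x]_n+p^nS^nx$. We fix $Y$ as
above, so $SY\subset Y$, and write $Y_n=\{[x]_n:x\in Y\}$.

For a subspace $W$, put $W(n)=(W\cap\bZ_p^k)+p^n\bZ_p^k$. The module
$W\cap\bZ_p^k$ is a direct summand, so it is the kernel of a linear
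surjection $\pi:\bZ_p^k\to\bZ_p^{k-\dim W}$. The cosets of $W(n)$ are the
fibres of $x\mapsto[\pi x]_n$. We will repeatedly use the carry identity
\begin{equation}\label{eq:carry}
 S^n(\pi x)=S^n(\pi[x]_n)+\pi(S^nx).
\end{equation}
The subspaces of a given dimension form a compact space, in which
$W_j\to W$ means that for each $n$ we have $W_j(n)=W(n)$ for large $j$.

\begin{lem}\label{lem:basic}
The following hold.
\begin{enumerate}
\item $s_{n+m}(W)\leq s_n(W)+s_m(W)$. Hence $\sigma(W)$ exists and equals
$\inf_ns_n(W)/n$.
\item If $W'\subset W$, then
$\sigma(W')\leq\sigma(W)\leq\sigma(W')+\dim W-\dim W'$.
\item If $\cG$ is a nonempty closed set of subspaces of one dimension,
then some $W\in\cG$ satisfies
$\sigma(W)\geq\limsup_n\frac1n\max_{W'\in\cG}s_n(W')$.
\end{enumerate}
\end{lem}

\begin{proof}
Fix $[\pi x]_{n+m}$ for $x\in Y$. There are at most $p^{s_n(W)}$ choices
for $[x]_n$. Each determines $[\pi S^nx]_m$ by \eqref{eq:carry}, which
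leaves at most $p^{s_m(W)}$ choices for $[S^nx]_m$. This proves (1).

For (2), a coset of $W(n)$ is a union of $p^{n(\dim W-\dim W')}$ cosets
of $W'(n)$.

For (3), choose $n_j\to\infty$ and $W_j\to W$ such that
$s_{n_j}(W_j)/n_j$ tends to the upper limit. For fixed $m$ and large $j$,
part (1) gives $s_{n_j}(W_j)\leq(n_j/m)s_m(W)+mk$. Let $j\to\infty$ and
then $m\to\infty$.
\end{proof}

For a probability measure $\nu$ on $Y$, write
$F_n(\nu)=H([x]_n\mid[\pi x]_n)$, where $x$ has law $\nu$. This is a
continuous concave function of $\nu$, and $F_n(\nu)\leq s_n(W)$. The next
lemma follows the usual proof of the variational principle.

\begin{lem}\label{lem:measure}
There is an $S$-invariant probability measure $\mu$ on $Y$ such that
$F_n(\mu)\geq n\sigma(W)$ for every $n$.
\end{lem}

\begin{proof}
For each $N$, choose $p^{s_N(W)}$ points of $Y$ which are distinct modulo
$p^N$ and have the same value of $[\pi x]_N$. Let $x$ be uniform among
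them, and let $\nu_j$ be the law of $S^jx$. If $j\leq N-n$, then
$[\pi S^jx]_n$ is determined by $[x]_j$, by \eqref{eq:carry}. Therefore
\[
 F_n(\nu_j)\geq H([S^jx]_n\mid[x]_j).
\]
Expand the right side digit by digit, using the chain rule, and sum over
$j$. All but at most $2n$ of the $N$ digits are counted $n$ times, and
each has entropy at most $k$. Hence
\begin{equation}\label{eq:windows}
 \sum_{j=0}^{N-n}H([S^jx]_n\mid[x]_j)\geq n\bigl(H([x]_N)-2nk\bigr).
\end{equation}
Here $H([x]_N)=s_N(W)\geq N\sigma(W)$. By concavity, the measure
$\mu_N=\frac1N\sum_{j<N}\nu_j$ satisfies
$F_n(\mu_N)\geq n\sigma(W)-2n^2k/N$. Any weak limit point of $(\mu_N)$ is
invariant and has the required property.
\end{proof}

\subsection{Separation and invariance}

Irrationality enters only through the following lemma. Here $\|\cdot\|$
is the archimedean supremum norm.

\begin{lem}\label{lem:separation}
Suppose that $W$ is not rational, and put
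\[
 B_n=\{v\in\bZ^k\cap W((k+1)n):\|v\|<p^n\}.
\]
For infinitely many $n$ there is a hyperplane $W^-$ of $W$, depending on
$n$, such that $B_n\subset W^-(n)$.
\end{lem}

\begin{proof}
Let $e=\dim W$, so $1\leq e\leq k-1$. Let $R_n$ be the $\bQ$-span of
$B_n$. We claim that $\dim R_n<e$ for infinitely many $n$.

Take any $e+1$ vectors from $B_n\cup B_{n+1}$. Their minors of size $e+1$
are integers divisible by $p^{(k+1)n}$, of absolute value at most
$k!\,p^{k(n+1)}$. For large $n$ these minors vanish, so
$\dim(R_n+R_{n+1})\leq e$. If the claim fails, then $R_n$ is eventually
a fixed space $R$ of dimension $e$.

Let $b_1,\dots,b_e$ be a basis of $R\cap\bZ^k$. Express $e$ independent
elements of $B_n$ in this basis. The resulting integer matrix $A$ has
$0<|\det A|\ll p^{en}$, and $(\det A)b_i\in W((k+1)n)$ for each $i$. Thus
$\pi b_i$ is divisible by $p^{n-O(1)}$ for all large $n$, so $\pi b_i=0$.
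Then $b_1,\dots,b_e$ span $W$, a contradiction. This proves the claim.

If $\dim R_n<e$, the group generated by $B_n$ has a basis of fewer than
$e$ vectors. Each of them lies in $W(n)$, so it is congruent modulo $p^n$
to a vector in $W\cap\bZ_p^k$. Take a hyperplane of $W$ containing these
latter vectors.
\end{proof}

\begin{lem}\label{lem:finite}
Let $G=(\bZ/p^m\bZ)^d$ and $\theta>0$. There is $\delta>0$ with the
following property. If $Z,U$ are random elements of $G$ with
\[
 H(Z\bmod p)\geq\theta,\qquad I(Z;U)\leq\delta,\qquad
 I(Z;Z+U)\leq\delta,
\]
then some $v\in G\setminus pG$ satisfies
$H(U\bmod\langle v\rangle)\leq H(U)-m+1$.
\end{lem}

\begin{proof}
Otherwise take counterexamples with $\delta\to0$ whose joint laws
converge. In the limit, $Z$ is independent of $U$ and of $Z+U$. Hence
$z+U$ has the same law for all values $z$ taken by $Z$ with positive
probability. Two of these values differ modulo $p$. Their difference $v$
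has order $p^m$ and preserves the law of $U$. Thus
$H(U\bmod\langle v\rangle)=H(U)-m$ in the limit. This contradicts the
continuity of entropy.
\end{proof}

\subsection{Changing the dimension by one}

The next proposition is the core of the paper.

\begin{prop}\label{prop:step}
Suppose that $W$ is not rational. Then at least one of the following
holds.
\begin{enumerate}
\item Some hyperplane $W^-$ of $W$ has $\sigma(W^-)=\sigma(W)$.
\item Some $W^+\supset W$ with $\dim W^+=\dim W+1$ has
$\sigma(W^+)=\sigma(W)+1$.
\end{enumerate}
\end{prop}

\begin{proof}
Write $\sigma=\sigma(W)$ and $d=k-\dim W$, and assume that (1) fails. By
Lemma~\ref{lem:basic}, there is $\eta>0$ such that
\begin{equation}\label{eq:gap}
 s_n(W^-)\leq(\sigma-\eta)n
\end{equation}
for all large $n$ and all hyperplanes $W^-$ of $W$. Fix $m\geq1$. We let
$n\to\infty$ through the integers given by Lemma~\ref{lem:separation},
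and put $M=kn$. All $o(\cdot)$ terms refer to this limit.

\smallskip\noindent\emph{Step 1: the two blocks.}
Let $x$ have the law $\mu$ of Lemma~\ref{lem:measure}. Define
\begin{gather*}
 w=[x]_n,\qquad y=[S^nx]_M,\qquad r=[\pi w]_n=[\pi x]_n,\\
 Z=[S^n(\pi w)]_M,\qquad U=[\pi y]_M,\qquad V=[S^n(\pi x)]_M.
\end{gather*}
The variables $r,Z$ are functions of $w$. By \eqref{eq:carry},
$V\equiv Z+U\pmod{p^M}$.

Since $\mu$ is invariant, the sequence $H([x]_n)$ is subadditive, so
$H([x]_n)/n$ converges. Consequently
\begin{equation}\label{eq:ind1}
 I(Z;U\mid r)\leq I(w;y)=H([x]_n)+H([x]_M)-H([x]_{n+M})=o(n).
\end{equation}
Next, the pair $(w,y)$ is equivalent to $[x]_{n+M}$, and $(r,V)$ is
equivalent to $[\pi x]_{n+M}$. Hence
\[
 (n+M)\sigma\leq F_{n+M}(\mu)=H(w\mid r,V)+H(y\mid w,U)
 \leq H(w\mid r,V)+s_M(W).
\]
As $H(w\mid r)\leq s_n(W)$, it follows that
\begin{equation}\label{eq:ind2}
 I(Z;V\mid r)\leq I(w;V\mid r)\leq s_n(W)+s_M(W)-(n+M)\sigma=o(n).
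\end{equation}
Finally, $(r,Z)$ determines $[\pi w]_{(k+1)n}$. So two values of $w$ with
the same $(r,Z)$ differ by an element of $B_n$. By
Lemma~\ref{lem:separation} and \eqref{eq:gap}, we have
$H(w\mid r,Z)\leq(\sigma-\eta)n$. Since $H(w\mid r)\geq n\sigma$, we get
\begin{equation}\label{eq:entropyZ}
 H(Z\mid r)\geq\eta n.
\end{equation}

\smallskip\noindent\emph{Step 2: windows of length $m$.}
For $0\leq j\leq M-m$, put
\[
 \cF_j=(r,[Z]_j,[U]_j),\qquad Z_j=[S^jZ]_m,
\]
and define $U_j,V_j,y_j$ in the same way as $Z_j$. We regard
$Z_j,U_j,V_j$ as elements of $G=(\bZ/p^m\bZ)^d$. The variable $\cF_j$ is
equivalent to $(r,[Z]_j,[V]_j)$, and it determines the carry
$V_j-Z_j-U_j$.

Choose $j$ uniformly, independently of $x$, and let $\omega=(j,\cF_j)$.
Write $H_\omega$ and $I_\omega$ for quantities computed in the
conditional law given $\omega$, and $\bE$ for the average over $\omega$.

Let $z_i,u_i$ be the digit vectors of $Z,U$. Applying the chain rule in
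both variables gives
\[
 I(Z;U\mid r)=\sum_{0\leq i,i'<M}I(z_i;u_{i'}\mid r,[Z]_i,[U]_{i'}).
\]
The terms with $j\leq i,i'<j+m$ add up to $I(Z_j;U_j\mid\cF_j)$. Each
term is nonnegative and belongs to at most $m$ windows. The same applies
with $V$ in place of $U$. Thus \eqref{eq:ind1} and \eqref{eq:ind2} give
\begin{equation}\label{eq:local}
 \bE I_\omega(Z_j;U_j)=o(1),\qquad \bE I_\omega(Z_j;Z_j+U_j)=o(1).
\end{equation}
Also, by \eqref{eq:ind1} and \eqref{eq:entropyZ},
\[
 \sum_{j=0}^{M-m}H(z_j\mid\cF_j)\geq H(Z\mid r,U)-mk\geq\eta n-o(n).
\]
So $\bE H_\omega(Z_j\bmod p)\geq\eta/k-o(1)$. This entropy never exceeds
$k$. It is therefore at least $\theta=\eta/(2k)$ with probability at
least $\eta/(2k^2)-o(1)$.

Call $\omega$ \emph{good} if some $v\in G\setminus pG$ satisfies
\begin{equation}\label{eq:good}
 H_\omega(U_j\bmod\langle v\rangle)\leq H_\omega(U_j)-m+1.
\end{equation}
By \eqref{eq:local}, Markov's inequality and Lemma~\ref{lem:finite}, the
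probability $q$ that $\omega$ is good satisfies
\[
 q\geq c:=\eta/(3k^2)
\]
for large $n$. Note that $c$ does not depend on $m$.

\smallskip\noindent\emph{Step 3: comparing slices.}
Consider
\[
 \Phi(\omega)=H_\omega(y_j\mid[y]_j)-H_\omega(U_j).
\]
We first bound its average from below. The pair $(w,[y]_j)$ determines
$\cF_j$. Counting digits as in \eqref{eq:windows}, we obtain
\begin{align*}
 \sum_jH(y_j\mid[y]_j,\cF_j)&\geq\sum_jH(y_j\mid[y]_j,w)
       \geq m\bigl(H(y\mid w)-2mk\bigr),\\
 \sum_jH(U_j\mid\cF_j)&\leq\sum_jH(U_j\mid[U]_j)\leq mH(U).
\end{align*}
Moreover $y$ has the same law as $[x]_M$, so
\[
 H(y\mid w)-H(U)=F_M(\mu)-I(w;y)\geq M\sigma-o(n).
\]
Dividing by the number of windows gives
\begin{equation}\label{eq:lower}
 \bE\Phi\geq m\sigma-o(1).
\end{equation}

Now we bound $\Phi$ from above. We have $y_j\in Y_m$, and by
\eqref{eq:carry} the difference $U_j-\pi y_j\in G$ is determined by
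$[y]_j$. Given $[y]_j$ and $U_j$, the block $y_j$ thus lies in one coset
of $W(m)$. Hence
\begin{equation}\label{eq:upper1}
 \Phi(\omega)\leq s_m(W)\qquad\text{for all }\omega.
\end{equation}
Suppose that $\omega$ is good, and lift $v$ to
$\tilde v\in\bZ_p^d\setminus p\bZ_p^d$. The kernel of the surjection
\[
 \bZ_p^k\xrightarrow{\ \pi\ }\bZ_p^d\longrightarrow
 \bZ_p^d/\bZ_p\tilde v\cong\bZ_p^{d-1}
\]
spans a subspace $W^+\supset W$ of dimension $\dim W+1$. Given $[y]_j$
and $U_j\bmod\langle v\rangle$, the block $y_j$ lies in one coset of
$W^+(m)$. Let $s_m^+$ be the maximum of $s_m$ over all subspaces of this
dimension containing $W$. By \eqref{eq:good},
\begin{equation}\label{eq:upper2}
 \Phi(\omega)\leq H_\omega(U_j\bmod\langle v\rangle)+s_m^+-H_\omega(U_j)
 \leq s_m^+-m+1.
\end{equation}

Combining \eqref{eq:lower}, \eqref{eq:upper1} and \eqref{eq:upper2}, we
find
\[
 q\bigl(s_m(W)+m-1-s_m^+\bigr)\leq s_m(W)-m\sigma+o(1).
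\]
Since $q\geq c$ and $s_m(W)\geq m\sigma$, letting $n\to\infty$ yields
\[
 s_m^+\geq s_m(W)+m-1-c^{-1}\bigl(s_m(W)-m\sigma\bigr).
\]
Divide by $m$ and let $m\to\infty$. We get
$\liminf_ms_m^+/m\geq\sigma+1$. Parts (3) and (2) of
Lemma~\ref{lem:basic} now give the second alternative.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:slice}]
For every subspace $R$, Lemma~\ref{lem:basic}(2) gives
\[
 \sigma(W)\geq\sigma(R\cap W)\geq\sigma(R)-\dim R+\dim(R\cap W).
\]
It remains to find a rational $R$ for which the reverse inequality holds.
Start from $W_0=W$. While $W_i$ is not rational, obtain $W_{i+1}$ from
Proposition~\ref{prop:step}. The bounded quantity
$\sigma(W_i)-\frac12\dim W_i$ increases by $\frac12$ at each step, so the
process ends at a rational subspace $R$.

Suppose that $l$ of the steps raise the dimension. Then
$\sigma(R)=\sigma(W)+l$. The dimension of $W_i/(W_i\cap W)$ starts at
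$0$. It grows by at most $1$ at these $l$ steps and does not grow at the
others. Hence $\dim R-\dim(R\cap W)\leq l$, as required.

For \eqref{eq:line}, the only rational subspace containing $u$ is
$\bQ_p^k$. Every other rational $R$ contributes $\sigma(R)-\dim R\leq0$,
with equality for $R=0$.
\end{proof}

\subsection{From subspaces to analytic maps}

Write $\dimB$ for upper box dimension and $\dimP$ for packing dimension.
Recall that $\dimP\leq\dimB$ and that $\dimP$ is countably stable. Let
$Y^*\supset Y$ be the set of $x\in\bZ_p^k$ such that, for every $m$, the
set of $j$ with $[S^jx]_m\notin Y_m$ has density zero.

\begin{lem}\label{lem:analytic}
Let $f:\bZ_p^d\to\bZ_p^k$ be given by power series whose coefficients lie
in $\bZ_p$ and tend to zero. Suppose that the derivative $A=Df(t_0)$ is
injective, with image $W$. For every $\epsilon>0$ there is a ball
$B\ni t_0$ such that
\[
 \dimB\bigl(B\cap f^{-1}(Y)\bigr)\leq\sigma(W)+\epsilon,\qquad
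 \dimP\bigl(B\cap f^{-1}(Y^*)\bigr)\leq\sigma(W)+\epsilon.
\]
\end{lem}

\begin{proof}
Choose $m$ with $s_m(W)\leq m(\sigma(W)+\epsilon)$. By Taylor's formula
and the injectivity of $A$, a sufficiently small ball $B\ni t_0$
satisfies
\[
 |f(t)-f(t')-A(t-t')|_p\leq p^{-m}|A(t-t')|_p\qquad(t,t'\in B).
\]
Thus $|f(t)-f(t')|_p=|A(t-t')|_p$, and $f$ is bi-Lipschitz on $B$. We may
therefore work in $f(B)$. If $x,x'\in f(B)$ agree modulo $p^j$, the same
estimate shows that
\[
 S^jx-S^jx'=p^{-j}(x-x')\in W(m).
\]
Divide the digits of $x\in f(B)$ into consecutive blocks of length $m$.
Given the earlier blocks, the next one lies in a fixed coset of $W(m)$.
So there are at most $p^{s_m(W)}$ possibilities for it in $Y_m$. This
proves the first bound.

For the second, fix $0<\rho<1/2$. Each $x\in f(B)\cap Y^*$ has an integer
$L_0$ such that, for all $L\geq L_0$, at most $\rho L$ of its first $L$
blocks lie outside $Y_m$. For given $L_0$ and $L\geq L_0$, these points
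have at most
\[
 p^{Ls_m(W)+\rho Lmk}\sum_{i\leq\rho L}\binom Li
\]
residues modulo $p^{Lm}$. Their upper box dimension is therefore at most
$s_m(W)/m$ plus a quantity which depends only on $\rho,k$ and tends to
zero with $\rho$. Take the union over $L_0$, and let $\rho\to0$.
\end{proof}

There are only countably many balls. Consequently, if $Df$ is injective
and $\sigma(\operatorname{im}Df)\leq s$ at every point of a set $X$, then
\begin{equation}\label{eq:global}
 \dimP\bigl(X\cap f^{-1}(Y^*)\bigr)\leq s.
\end{equation}

\subsection{Digits of powers}

\begin{proof}[Proof of Theorem~\ref{thm:defect}]
For a set $L$ of words of length $m$, let $Y_L\subset\bZ_p$ consist of
the numbers all of whose blocks of length $m$ lie in $L$. This set is
closed and invariant. When it is nonempty,
$\dim Y_L\leq\frac1m\log\#L$.

If $L=L_m(x)$, then $x\in Y_L^*$. Indeed, a frequent word can always be
extended by one letter to a frequent word. So every frequent word is the
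initial block of a point of $Y_L$. The remaining words of any given
length occupy a set of positions of density zero.

Let $t\leq1$ and suppose that $\sum_n\Delta(a^n)>t$. Then there are $k,m$
such that
\[
 Y=\prod_{n=1}^kY_{L_m(a^n)}\quad\text{satisfies}\quad\dim Y<k-t.
\]
The point $f(a)=(a,a^2,\dots,a^k)$ lies in $Y^*$. Only countably many
sets $Y$ arise in this way.

At a transcendental $a$, the coordinates $1,2a,\dots,ka^{k-1}$ of $f'(a)$
are linearly independent over $\bQ$. By \eqref{eq:line} and
\eqref{eq:global}, the transcendental points of $f^{-1}(Y^*)$ have
packing dimension at most $1-t$. The algebraic points are countable.
Hence
\[
 \dimP\Bigl\{a:\sum_n\Delta(a^n)>t\Bigr\}\leq1-t.
\]
Taking $t=1$ proves the first assertion. Applying the inequality to all
$t'<t$ proves the upper bound in the second.

For the lower bound, let
$J=\{j\geq0:\lfloor(j+1)t\rfloor>\lfloor jt\rfloor\}$. The numbers $a$
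with digit $0$ at every position in $J$ form a set of Hausdorff dimension
$1-t$. The indicator of $J$ has at most $m+1$ distinct blocks of length
$m$, and each contains at least $tm-1$ ones. So each such $a$ has
$\#L_m(a)\leq(m+1)p^{(1-t)m+1}$, and $\Delta(a)\geq t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If the digit $2$ has frequency zero in $x\in\bZ_3$, then
$\#L_m(x)\leq2^m$, and so $\Delta(x)\geq1-\alpha>1/3$. Three powers of
$a$ with this property force $\sum_n\Delta(a^n)>1$. Now apply
Theorem~\ref{thm:defect}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
Fix $n_1<\dots<n_6$, and take $Y=\cC^6$ and
$f(\lambda,a)=(\lambda a^{n_i})_{i\leq6}$. At a point with $\lambda\neq0$
and $a$ transcendental, the image of $Df$ is the plane
\[
 W=\bigl\{\bigl((\xi+\zeta n_i)a^{n_i}\bigr)_{i\leq6}:
           \xi,\zeta\in\bQ_3\bigr\}.
\]
By \eqref{eq:global} and a countable union over the exponents, it
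suffices to prove $\sigma(W)=0$.

Every subspace $R$ has $\sigma(R)\leq\alpha\dim R$. This is because
$R\cap\bZ_3^6$ projects isomorphically onto a suitable set of $\dim R$
coordinates.

A rational linear form $(c_i)$ corresponds to the polynomial
$P(X)=\sum c_iX^{n_i}$. On $W$ it takes the value
$\xi P(a)+\zeta aP'(a)$. As $a$ is transcendental, no nonzero rational
form vanishes on all of $W$. Two independent forms $P,Q$ have no common
nonzero root in $W$, since their Wronskian $PQ'-P'Q$ is a nonzero
rational polynomial.

The terms in Theorem~\ref{thm:slice} are therefore at most $6\alpha-4$
for the whole space, at most $5\alpha-4$ for a hyperplane, and at most
$0$ for smaller $R$. Since $\alpha<2/3$, we conclude that $\sigma(W)=0$.
\end{proof}

\subsection{Counting in an interval}

Part (2) of Theorem~\ref{thm:count} uses Brumer's theorem \cite{Bru}: if
the $p$-adic logarithms of finitely many algebraic $p$-adic units are
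linearly independent over $\bQ$, then they are linearly independent over
$\overline{\bQ}$.

\begin{proof}[Proof of Theorem~\ref{thm:count}]
Let $K$ be the least integer with $3^K\geq2N$.

For (1), take $Y=\cC^k$ and $u=(\lambda_1,\dots,\lambda_k)$, and write
$|u|_3=3^{-b}$. The order of $2$ modulo $3^K$ is $2\cdot3^{K-1}\geq N$.
So the vectors $2^nu$, $n\in I$, are distinct modulo $3^{K+b}$. They lie
on the line $W=\bQ_3u$, and hence at most $3^{s_{K+b}(W)}$ of them lie in
$Y$. The bound follows from \eqref{eq:line}.

For (2), the functions $a_i^t=\exp(t\log a_i)$ are power series of the
kind allowed in Lemma~\ref{lem:analytic}, where $\log$ now denotes the
$3$-adic logarithm. Let
\[
 X=\{t\in\bZ_3:a_i^{j_lt}\in\cC\text{ for all }i,l\}.
\]
Fix $t_0\in\bZ_3$ and put $x_i=a_i^{t_0}$. The nine functions have
derivatives $j_lx_i^{j_l}\log a_i$ at $t_0$. We claim that three of these
are linearly independent over $\bQ$. If some $x_i$ is transcendental,
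take the three with that value of $i$. If all the $x_i$ are algebraic,
take the three with $l=1$ and apply Brumer's theorem to $a_1,a_2,a_3$.

Apply Lemma~\ref{lem:analytic} and \eqref{eq:line} to these three
functions, with $Y=\cC^3$. We see that $X$ has upper box dimension at
most $\epsilon/2$ in a ball around $t_0$. By compactness,
$\dimB X\leq\epsilon/2$. Thus $X$ meets $O(N^\epsilon)$ residue classes
modulo $3^K$, and each class contains at most one element of $I$.
\end{proof}

\end{document}
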